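\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\mathbb T}

\begin{document}

\title{\bf Hardy--Littlewood Maximal Operator and Its Weights\\ on Spaces of Exponential Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On the infinite rooted $k$-ary tree, the centered Hardy--Littlewood maximal operator $M$ is bounded on $L^p(w)$ exactly when the averaging operators decay exponentially on $L^p(w)$. This theorem of Yang, Yuan and Zhang was carried over to real hyperbolic spaces by Rana. Both proofs depend on tree-like geometry. We show that the theorem does not. It holds on every graph of purely exponential growth whose ball averages tend to zero in the operator norm of $\ell^2$ and, together with a local $A_p$ condition, on Riemannian symmetric spaces of noncompact type of arbitrary rank. We characterize the weights by an incidence condition. In the discrete case we also prove a Jones factorization and determine the range of $p$ for which such weights exist. On Gromov hyperbolic graphs of purely exponential growth a two-ball Muckenhoupt condition suffices, but on a product of trees it does not. Finally, we answer in the negative a question of Yang, Yuan and Zhang on the weak type.
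\end{abstract}

\tableofcontents

\section{Introduction}

Muckenhoupt \cite{Mu} described the weights $w$ on $\mathbb R^n$ for which the Hardy--Littlewood maximal operator $M$ is bounded on $L^p(w)$. When balls grow exponentially, the unweighted theory is also classical; see Clerc and Stein \cite{CS} and Str\"omberg \cite{St} for symmetric spaces, and Naor and Tao \cite{NT} for trees. However, the ball $A_p$ condition is then no longer the right one. Sufficient conditions on $w$ were found on the infinite rooted $k$-ary tree $\T$ in \cite{ORS,OR}, on real hyperbolic spaces in \cite{AO}, and on harmonic $NA$ groups in \cite{GRS}.

The first characterization is due to Yang, Yuan and Zhang \cite[Theorem 1.3]{YYZ}. They proved that, on $\T$, the boundedness of $M$ on $L^p(w)$ is equivalent to a two-layer Muckenhoupt condition and to the exponential decay of the spherical averages on $L^p(w)$. They also showed that such weights exist precisely when $p>\frac12$. Rana \cite[Theorem A]{Ra} obtained the counterpart on real hyperbolic spaces for $p>1$. In both works a sphere is decomposed by means of ancestors and descendants, or of shadows, and the two directions are treated separately. This decomposition uses negative curvature, and we know of no earlier characterization in higher rank. The purpose of this article is to give a proof that uses neither curvature nor layers.

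Let $(X,d)$ be a countable metric space whose balls $B(x,r):=\{y:d(x,y)\le r\}$ are finite, and let $|\cdot|$ be the counting measure. Put
\[
A_rf(x):=\frac1{|B(x,r)|}\sum_{y\in B(x,r)}|f(y)|,\qquad Mf:=\sup_{r\ge0}A_rf .
\]
A \emph{weight} is a function $w:X\to(0,\infty)$. We write $w(E):=\sum_{x\in E}w(x)$, and $\sigma:=w^{1-p'}$ when $p>1$. The norm of an operator $K$ on $L^p(w)$ is denoted by $\|K\|_{p,w}$, and by $\|K\|_p$ when $w\equiv1$.

\begin{definition}\label{def:adm}
The space $X$ is \emph{admissible} if there exist a nondecreasing function $V:[0,\infty)\to[1,\infty)$ and $c\ge0$ such that, for any $x,y\in X$ and $r,s\ge0$,
\begin{itemize}
\item[(G1)] $|B(x,r)|\sim V(r)\sim V(r+1)$;
\item[(G2)] $|B(x,r+c)\cap B(y,s+c)|\gtrsim V(r)V(s)/V(r+s)$ whenever $d(x,y)\le r+s$;
\item[(G3)] $\|A_r\|_2\to0$ as $r\to\infty$.
\end{itemize}
\end{definition}

\begin{remark}
\begin{itemize}
\item[(i)] Suppose that $X$ is a connected graph of \emph{purely exponential growth}, that is, $|B(x,r)|\sim e^{hr}$ for some $h>0$. Then (G1) holds, and so does (G2), since it only asks for one point on a geodesic. Thus only (G3) has to be checked. It holds, for instance, if $X$ is the Cayley graph of a group with the rapid decay property.
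\item[(ii)] The form of (G2) is chosen to allow the polynomial factor in the volume growth of higher rank symmetric spaces; see Subsection \ref{sub:sym}.
\end{itemize}
\end{remark}

The following class is modeled on the condition of Ombrosi and Rivera-R\'{\i}os \cite[Theorem 1.1]{OR}.

\begin{definition}
Let $p\in(0,\infty)$. A weight $w$ belongs to the \emph{incidence class} $\mathscr I_p$ if there exists $\varepsilon>0$ such that, for any $r\ge0$, any finite $E,F\subset X$, and any $y\in X$,
\begin{align*}
\sum_{x\in F}w(x)\,|E\cap B(x,r)|&\lesssim e^{-\varepsilon r}V(r)\,[w(E)]^{\frac1p}[w(F)]^{\frac1{p'}}&&\text{if }p>1,\\
w(B(y,r))&\lesssim e^{-\varepsilon r}[V(r)]^p\,w(y)&&\text{if }p\le1 .
\end{align*}
\end{definition}

We will see that, on an admissible space, the limits
\begin{equation}\label{eq:rates}
h:=\lim_{r\to\infty}\frac{\log V(r)}r,\qquad \delta:=-\lim_{r\to\infty}\frac{\log\|A_r\|_2}r
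\end{equation}
exist and that $0<\delta\le h/2$. Let $p_X:=1-\delta/h\in[\frac12,1)$. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $X$ be admissible and $p\in(0,\infty)$.
\begin{itemize}
\item[\rm(I)] For any weight $w$, the following assertions are equivalent.
\begin{itemize}
\item[\rm(i)] $M$ is bounded on $L^p(w)$.
\item[\rm(ii)] $w\in\mathscr I_p$.
\item[\rm(iii)] There exists $\varepsilon>0$ such that $\|A_r\|_{p,w}\lesssim e^{-\varepsilon r}$ for any $r\ge0$.
\end{itemize}
When $p>1$, they are also equivalent to the next one.
\begin{itemize}
\item[\rm(iv)] $w=w_1w_2^{1-p}$, where $w_1,w_2$ are weights such that $M(w_i^s)\lesssim w_i^s$ for $i\in\{1,2\}$ and some $s>1$.
\end{itemize}
\item[\rm(II)] A weight with these properties exists if and only if $p>p_X$.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] The main implication is (i) $\Longrightarrow$ (iii). In \cite{YYZ} it comes from testing $M$ on functions supported on one level of $\T$. A general space has no levels, and we use the level sets of $\log w$ instead. If $\|A_r\|_{p,w}$ does not decay, then a convexity argument finds a part of $A_r$ that has norm bounded below and increases $\log w$ at a definite positive speed. Averages of one function at different radii are then large on disjoint sets, which contradicts (i).
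\item[(ii)] Condition (G2) cannot be deleted; see Example \ref{ex:sum}. Under (G1), condition (G3) is necessary for (iii) to hold for even one weight and one $p>1$. Indeed, (iii) then also holds on $L^{p'}(\sigma)$ by duality, and $\ell^2$ is the interpolation midpoint of $L^p(w)$ and $L^{p'}(\sigma)$. We do not know whether (i) forces (G3) on every graph of purely exponential growth. Such growth alone does not imply even the unweighted maximal inequality \cite{Fu}.
\end{itemize}
\end{remark}

\begin{corollary}\label{cor}
Let $X$ be admissible and $M$ be bounded on $L^p(w)$, where $p\in(0,\infty)$. Then $M$ is bounded on $L^q(w)$ for some $q<p$, on $L^p(w^s)$ for some $s>1$, and, when $p>1$, on $L^{p'}(\sigma)$. Moreover, uniformly in $q\in[1,\infty]$,
\[
\big\|\,\|\{Mf_j\}_j\|_{\ell^q}\big\|_{L^p(w)}\lesssim\big\|\,\|\{f_j\}_j\|_{\ell^q}\big\|_{L^p(w)} .
\]
\end{corollary}

In negative curvature it is enough to test on two concentric balls. A \emph{net} in a metric space is a maximal subset whose points are at mutual distance at least $1$. The vertex set of a graph with unit edges is an example.

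\begin{theorem}\label{thm:hyp}
Let $X$ be a net of purely exponential growth $e^{hr}$ in a geodesic Gromov hyperbolic space. Then $X$ is admissible and $p_X=\frac12$. For any $p\in(1,\infty)$, $M$ is bounded on $L^p(w)$ if and only if there exists $\varepsilon>0$ such that, for any $z\in X$ and $j,m\in\mathbb Z_+$,
\begin{equation}\label{eq:twoball}
w(B(z,j))\,[\sigma(B(z,m))]^{p-1}\lesssim e^{(ph-\varepsilon)(j+m)} .
\end{equation}
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:hyp} apply to $\T$, where they recover the equivalence with exponential decay and the threshold $\frac12$ of \cite{YYZ}. By Coornaert's growth estimate \cite{Co}, they apply to every non-elementary hyperbolic group with every word metric. Without hyperbolicity, \eqref{eq:twoball} is not sufficient; see Example \ref{ex:max}.

Next, let $(Y,d,\mu)$ be a metric measure space, with $A_r$ and $M$ defined by means of $\mu$. We call $Y$ \emph{locally regular} if $\mu(B(y,1))\sim1$ and, for each $R>0$, $\mu$ is doubling on balls of radius at most $R$. Weights on $Y$ are locally integrable and positive almost everywhere. We write $w\in A_p^{\rm loc}$ if, for each $R>0$, the product $\langle w\rangle_B\langle\sigma\rangle_B^{p-1}$ is bounded over all balls $B$ of radius at most $R$. Here $\langle\cdot\rangle_B$ is the $\mu$-average on $B$.

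\begin{theorem}\label{thm:cont}
Let $Y$ be a Riemannian symmetric space of noncompact type of any rank or, more generally, a locally regular space that has an admissible net. For any $p\in(1,\infty)$ and any weight $w$, the following assertions are equivalent.
\begin{itemize}
\item[\rm(i)] $M$ is bounded on $L^p(w)$.
\item[\rm(ii)] $w\in A_p^{\rm loc}$ and there exists $\varepsilon>0$ such that, for any $r\ge1$ and any measurable $E,F\subset Y$,
\[
\int_FA_r(\one_E)\,w\,d\mu\lesssim e^{-\varepsilon r}[w(E)]^{\frac1p}[w(F)]^{\frac1{p'}} .
\]
\item[\rm(iii)] $w\in A_p^{\rm loc}$ and there exists $\varepsilon>0$ such that $\|A_r\|_{p,w}\lesssim e^{-\varepsilon r}$ for any $r\ge1$.
\end{itemize}
\end{theorem}

For real hyperbolic spaces, this is part of \cite[Theorem A]{Ra}, where annuli are used in (iii). By Theorem \ref{thm:hyp}, the result also covers harmonic $NA$ groups, which are Gromov hyperbolic and have purely exponential growth \cite{Kn2}.

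We do not characterize the weak type, but we settle one question about it. By \cite[Theorem 1.1]{OR}, if $p>1$ and there exists $\beta\in(0,1)$ such that, for any $E,F\subset\T$ and $r\in\mathbb Z_+$,
\begin{equation}\label{eq:OR}
\sum_{x\in F}w(x)\,|\{y\in E:d(x,y)=r\}|\lesssim k^{\beta r}[w(E)]^{\frac\beta p}[w(F)]^{1-\frac\beta p},
\end{equation}
then $M$ maps $L^p(w)$ to $L^{p,\infty}(w)$. The necessity of \eqref{eq:OR} was left open in \cite[Remark 4.4]{YYZ}.

\begin{proposition}\label{prop:weak}
For any $k\ge2$ and $p\in(1,\infty)$, there exists a weight $w$ on $\T$ such that $M$ is bounded from $L^p(w)$ to $L^{p,\infty}(w)$, but \eqref{eq:OR} fails for every $\beta\in(0,1)$.
\end{proposition}

Section \ref{sec:weights} collects the basic properties of ball averages and of $\mathscr I_p$. Section \ref{sec:strong} contains the key Proposition \ref{prop:key} and the proofs of Theorems \ref{thm:main} and \ref{thm:hyp} and Corollary \ref{cor}. In Section \ref{sec:examples} we give the two examples and prove Proposition \ref{prop:weak}. Theorem \ref{thm:cont} is proved in Section \ref{sec:app}.

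We close with some conventions. Let $\mathbb N:=\{1,2,\dots\}$, $\mathbb Z_+:=\mathbb N\cup\{0\}$, and $p':=p/(p-1)$. We write $A\lesssim B$ if $A\le CB$, and $A\sim B$ if $A\lesssim B\lesssim A$. The constant $C$ may depend on the space, the exponents, and the weight, but not on points, radii, sets, or functions. A non-negative kernel $K$ is identified with the operator $Kf(x):=\sum_yK(x,y)f(y)$, and inequalities between kernels are entrywise.

\section{Ball Averages and Incidence Weights}\label{sec:weights}

In this section $X$ is admissible. For $n\in\mathbb N$, define the symmetric kernel
\[
S_n(x,y):=\frac1{V(n)}\one_{\{d(x,y)\le n+2c\}} .
\]
By (G1), for any $f\ge0$ we have $A_rf\lesssim S_{\lfloor r\rfloor+1}f$ and $S_nf\lesssim A_{n+2c}f$. Hence $Mf\sim\sup_nS_nf$, and we may replace $\{A_r\}$ by $\{S_n\}$ in all decay statements. Applying (G2) with $r=n+c$ and $s=m+c$, and then (G1), we find $C_0\ge1$ such that
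\begin{equation}\label{eq:sub}
S_{n+m}\le C_0\,S_nS_m\qquad(n,m\in\mathbb N).
\end{equation}

We will use two elementary facts. First, if $0\le N_{n+m}\le C_0N_nN_m$, then Fekete's lemma gives
\begin{equation}\label{eq:fekete}
\lim_{n\to\infty}\frac{\log N_n}n=\inf_{n\in\mathbb N}\frac{\log(C_0N_n)}n .
\end{equation}
In particular, if $N_n\to0$, then $N_n$ decays exponentially. Second, for non-negative kernels $K,K'$ and $\tau\in(0,1)$, two applications of H\"older's inequality give
\begin{equation}\label{eq:convex}
\big\|K(x,y)^{1-\tau}K'(x,y)^{\tau}\big\|_p\le\|K\|_p^{1-\tau}\|K'\|_p^{\tau}.
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[\rm(i)] For any $p\in(1,\infty)$, $\|S_n\|_p$ decays exponentially.
\item[\rm(ii)] The limits in \eqref{eq:rates} exist, $0<\delta\le h/2<\infty$, and $V(r+s)\gtrsim e^{\delta s}V(r)$ for any $r,s\ge0$.
\item[\rm(iii)] If $w(x)\lesssim w(y)$ whenever $d(x,y)\le1+2c$, then there exists $L>0$ such that
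\begin{equation}\label{eq:lip}
|\log w(x)-\log w(y)|\le Ln\quad\text{whenever }S_n(x,y)>0 .
\end{equation}
This is the case if $S_1$ is bounded on $L^p(w)$ for some $p\in(0,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $p=2$, (i) follows from (G3), \eqref{eq:sub}, and \eqref{eq:fekete}, which also show that $\delta$ exists and is positive. For other $p$, interpolate with $\|S_n\|_1+\|S_n\|_\infty\lesssim1$.

By \eqref{eq:sub}, $B(x,n+m)$ is covered by the balls $B(z,m+2c)$ with $z\in B(x,n+2c)$. Thus $V(n+m)\lesssim V(n)V(m)$, so $h$ exists and is finite. Testing on $\one_{\{x\}}$ gives $\|S_n\|_2\gtrsim V(n)^{-1/2}$, and hence $\delta\le h/2$. Since $A_s\one_{B(x,r+s)}=1$ on $B(x,r)$, we have $V(r)\lesssim\|A_s\|_2^2V(r+s)\lesssim e^{-\delta s}V(r+s)$. This proves (ii).

Since $S_n\le C_0^{n-1}S_1^n$, two points with $S_n(x,y)>0$ are joined by $n$ steps of length at most $1+2c$. This gives \eqref{eq:lip}. For the last claim, test $S_1$ on $\one_{\{y\}}$.
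\end{proof}

\begin{lemma}\label{lem:inc}
Let $p\in(0,\infty)$. Then $w\in\mathscr I_p$ if and only if $\|S_n\|_{p,w}$ decays exponentially. In this case $\|S_n\|_{q,w}$ decays exponentially for some $q<p$.
\end{lemma}

\begin{proof}
Let $p\le1$. The inequality $(\sum a_i)^p\le\sum a_i^p$ shows that the norm is computed on point masses:
\begin{equation}\label{eq:point}
\|S_n\|_{p,w}^p=\sup_{y\in X}\frac{\|S_n\one_{\{y\}}\|_{L^p(w)}^p}{w(y)}=\sup_{y\in X}\frac{w(B(y,n+2c))}{[V(n)]^p\,w(y)} .
\end{equation}
Both claims follow, since $V$ grows at most exponentially.

Let $p>1$. Exponential decay implies $w\in\mathscr I_p$ by H\"older's inequality. Conversely, let $w\in\mathscr I_p$. Taking $E$ and $F$ to be singletons, we see that Lemma \ref{lem:basic}(iii) applies. The quantity $I_n:=\sum_{x\in F}w(x)S_n\one_E(x)$ therefore satisfies
\[
I_n\lesssim e^{-\varepsilon n}[w(E)]^{\frac1p}[w(F)]^{\frac1{p'}},\qquad I_n\lesssim w(F),\qquad I_n\lesssim e^{Ln}w(E).
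\]
Taking weighted geometric means, we find $1<q_0<p<q_1<\infty$ such that
\[
I_n\lesssim e^{-\varepsilon n/2}[w(E)]^{\frac1{q_i}}[w(F)]^{\frac1{q_i'}}\qquad(i\in\{0,1\}).
\]
Thus $e^{\varepsilon n/2}S_n$ is of restricted weak types $(q_0,q_0)$ and $(q_1,q_1)$ with respect to $w$, uniformly in $n$. By the Marcinkiewicz theorem for restricted weak types \cite[Chapter V, Section 3]{SW}, these operators are uniformly bounded on $L^q(w)$ for each $q\in(q_0,q_1)$.
\end{proof}

\section{Tilted Kernels and Strong-Type Characterizations}\label{sec:strong}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor}}

The next proposition involves no geometry. The exponential tilting in its first two steps is the standard device of large deviation theory \cite{DZ}.

\begin{proposition}\label{prop:key}
Let $p\in(1,\infty)$, let $\{K_n\}_{n\in\mathbb N}$ be non-negative kernels on a countable set $X$, and let $b:X\to\mathbb R$. Put $\Delta(x,y):=b(x)-b(y)$ and $K_n^\theta(x,y):=K_n(x,y)e^{\theta\Delta(x,y)}$. Suppose that there exist $C_0,L,\Lambda\ge1$ such that
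\begin{itemize}
\item[\rm(a)] $K_{n+m}\le C_0K_nK_m$ for any $n,m\in\mathbb N$;
\item[\rm(b)] $|\Delta(x,y)|\le Ln$ whenever $K_n(x,y)>0$;
\item[\rm(c)] $\|\sup_nK_nf\|_{\ell^p}\le\Lambda\|f\|_{\ell^p}$ for any $f\ge0$;
\item[\rm(d)] $\|K_n^\theta\|_p$ decays exponentially for $\theta=-1$.
\end{itemize}
Then $\|K_n\|_p$ decays exponentially.
\end{proposition}

\begin{proof}
All norms are taken in or on $\ell^p$. Since $\Delta(x,y)=\Delta(x,z)+\Delta(z,y)$, the kernels $K_n^\theta$ also satisfy (a). By \eqref{eq:fekete}, the limit $\psi(\theta):=\lim_n\frac1n\log\|K_n^\theta\|$ exists and
\begin{equation}\label{eq:lower}
\|K_n^\theta\|\ge C_0^{-1}e^{n\psi(\theta)}\qquad(n\in\mathbb N,\ \theta\in\mathbb R).
\end{equation}
By (c), $\|K_n\|\le\Lambda$, so $\psi(0)\le0$. We must show that $\psi(0)<0$.

Assume that $\psi(0)=0$. Then $\psi$ is finite by (b) and convex by \eqref{eq:convex}. Let $a$ be its right derivative at $0$. Convexity and (d) give
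\begin{equation}\label{eq:speed}
a\ge-\psi(-1)>0,\qquad \psi(\theta)\ge a\theta\quad(\theta\ge0).
\end{equation}
Fix $t>0$ with $\Lambda e^{-t}\le1/(4C_0)$, and let $\kappa:=e^{-2t}/(2C_0)$. Next fix an integer $J\ge2$ and let $\eta:=a/(7J)$. Note that $\kappa$ does not depend on $J$. In what follows, $R$ is a multiple of $J$ that is sufficiently large in terms of all these data.

\emph{Step 1: speeds above $a$ are negligible.} For $1\le n\le R$, let
\[
\Phi_n:=K_n\one_{\{\Delta>an+2\eta R\}} .
\]
By the definition of $a$, there exists $\theta_0>0$ with $\psi(\theta_0)<(a+\eta)\theta_0$. Hence $\|K_n^{\theta_0}\|\le C_\eta e^{(a+\eta)\theta_0n}$ for all $n$, where $\theta_0$ and $C_\eta$ do not depend on $R$. Since $\Phi_n\le e^{-\theta_0(an+2\eta R)}K_n^{\theta_0}$, we obtain
\begin{equation}\label{eq:fast}
\|\Phi_n\|\le\omega_R:=C_\eta e^{-\theta_0\eta R}\qquad(1\le n\le R),
\end{equation}
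and $\omega_R\to0$ as $R\to\infty$.

\emph{Step 2: speeds close to $a$ are not negligible.} Let
\[
H:=K_R\one_{\{aR-\eta R\le\Delta\le aR+2\eta R\}},\qquad\theta:=\frac t{\eta R}.
\]
We split $K_R^\theta$ according to the value of $\Delta$, and use (b) on the support of $\Phi_R$. This gives
\[
K_R^\theta\le e^{\theta aR-t}K_R+e^{\theta aR+2t}H+e^{tL/\eta}\Phi_R .
\]
By \eqref{eq:lower} and \eqref{eq:speed}, $\|K_R^\theta\|\ge C_0^{-1}e^{\theta aR}$. Dividing by $e^{\theta aR}\ge1$, we find that
\[
\frac1{C_0}\le\frac1{4C_0}+e^{2t}\|H\|+e^{tL/\eta}\omega_R .
\]
Thus $\|H\|\ge\kappa$ when $R$ is large.

\emph{Step 3: localization to one slab.} For $i\in\mathbb Z$, let $X_i:=\{x:i\eta R\le b(x)<(i+1)\eta R\}$. The function $H(f\one_{X_i})$ is supported in
\[
\{x:(i-1)\eta R\le b(x)-aR<(i+3)\eta R\},
\]
and each point lies in four of these sets. Hence $\|Hf\|^p\le4^{p-1}\sum_i\|H(f\one_{X_i})\|^p$ for any $f\ge0$. Consequently, there exist $i\in\mathbb Z$ and $f\ge0$ supported in $X_i$ such that
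\[
\|f\|=1,\qquad\|Hf\|\ge\frac\kappa4 .
\]

\emph{Step 4: intermediate radii.} For $1\le n<R$, let
\[
Z_n:=\{z:|b(z)-i\eta R-an|\le3\eta R\}.
\]
Suppose that $y\in X_i$, $H(x,y)>0$, and $z$ satisfies
\[
\Delta(x,z)\le a(R-n)+2\eta R,\qquad\Delta(z,y)\le an+2\eta R .
\]
Then $\Delta(z,y)=\Delta(x,y)-\Delta(x,z)\ge an-3\eta R$, and hence $z\in Z_n$. From this and $H\le C_0K_{R-n}K_n$, we deduce that
\[
Hf\le C_0\big[\Phi_{R-n}K_nf+K_{R-n}\Phi_nf+K_{R-n}(\one_{Z_n}K_nf)\big].
\]
By \eqref{eq:fast}, it follows that $\kappa/4\le C_0\Lambda\big(2\omega_R+\|\one_{Z_n}K_nf\|\big)$. Therefore, when $R$ is large,
\[
\|\one_{Z_n}K_nf\|\ge\frac\kappa{8C_0\Lambda}\qquad(1\le n<R).
\]

Now take $n_j:=jR/J$ for $1\le j<J$. Since $a(n_{j+1}-n_j)=7\eta R$, the sets $Z_{n_j}$ are pairwise disjoint. By (c),
\[
\Lambda^p\ge\sum_{j=1}^{J-1}\|\one_{Z_{n_j}}K_{n_j}f\|^p\ge(J-1)\Big(\frac\kappa{8C_0\Lambda}\Big)^p .
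\]
As $J$ is arbitrary and $\kappa$ is independent of $J$, this is a contradiction.
\end{proof}

\begin{remark}
Unlike the argument on $\T$ in \cite{YYZ}, this proof gives no explicit rate of decay.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with (I). The equivalence of (ii) and (iii) is Lemma \ref{lem:inc}. Since $(Mf)^p\lesssim\sum_n(S_n|f|)^p$, (iii) implies (i).

\emph{Proof of {\rm(i)} $\Longrightarrow$ {\rm(iii)} when $p>1$.} Let
\[
b:=\frac1p\log w,\qquad K_n(x,y):=[w(x)]^{\frac1p}S_n(x,y)[w(y)]^{-\frac1p}.
\]
Then $\|K_n\|_p=\|S_n\|_{p,w}$, and $K_n^\theta=S_n$ for $\theta=-1$. Conditions (a), (b), (c), and (d) of Proposition \ref{prop:key} follow, respectively, from \eqref{eq:sub}, Lemma \ref{lem:basic}(iii), assertion (i), and Lemma \ref{lem:basic}(i). Thus (iii) holds.

\emph{Proof of {\rm(i)} $\Longrightarrow$ {\rm(iii)} when $p\le1$.} Here point masses suffice, as in \cite[Theorem 1.8]{YYZ}. By Lemma \ref{lem:basic}(ii),
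\[
\sum_{n\in\mathbb N}[S_n\one_{\{y\}}(x)]^p\lesssim[V(d(x,y))]^{-p}\lesssim[M\one_{\{y\}}(x)]^p .
\]
Hence $\sum_n\|S_n\one_{\{y\}}\|_{L^p(w)}^p\lesssim w(y)$. By (i), $\sup_m\|S_m\|_{p,w}<\infty$, so \eqref{eq:sub} gives $\|S_R\one_{\{y\}}\|_{L^p(w)}\lesssim\|S_n\one_{\{y\}}\|_{L^p(w)}$ for $n\le R$. Using \eqref{eq:point}, we obtain $\|S_R\|_{p,w}^p\lesssim1/R$. Now \eqref{eq:fekete} yields (iii).

\emph{Proof of {\rm(iii)} $\Longrightarrow$ {\rm(iv)}.} We adapt the proof of Jones's factorization theorem given by Coifman, Jones and Rubio de Francia \cite{CJR}. By \eqref{eq:lip}, for $s>1$,
\begin{equation}\label{eq:power}
\|S_n\|_{p,w^s}\le e^{(s-1)Ln/p}\|S_n\|_{p,w}.
\end{equation}
Fix $s>1$ so close to $1$ that the right-hand side decays exponentially, and let $v:=w^s$. The kernel $G:=\sum_nS_n$ is symmetric and strictly positive. It is bounded on $L^p(v)$ and hence, by duality, on $L^{p'}(v^{1-p'})$. Therefore
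\[
\mathcal R\phi:=\big[v^{-\frac1p}G(\phi^pv^{\frac1p})\big]^{\frac1p}+\big[v^{\frac1p}G(\phi^{p'}v^{-\frac1p})\big]^{\frac1{p'}}\qquad(\phi\ge0)
\]
is bounded on $\ell^{pp'}$, say with norm $N$. By Minkowski's inequality, $\mathcal R$ is countably subadditive. Fix $o\in X$ and let $\phi:=\sum_{j\ge0}(2N)^{-j}\mathcal R^j\one_{\{o\}}$. Then $0<\phi<\infty$ and $\mathcal R\phi\le2N\phi$. The weights $v_1:=\phi^pv^{1/p}$ and $v_2:=\phi^{p'}v^{-1/p}$ thus satisfy $Mv_i\lesssim Gv_i\lesssim v_i$ and $v=v_1v_2^{1-p}$. Take $w_i:=v_i^{1/s}$.

\emph{Proof of {\rm(iv)} $\Longrightarrow$ {\rm(iii)}.} Let $v_i:=w_i^s$, so that $S_nv_i\lesssim v_i$. For $f\ge0$, H\"older's inequality gives $(S_nf)^p\lesssim v_2^{p-1}S_n(f^pv_2^{1-p})$. By the symmetry of $S_n$,
\[
\sum_X(S_nf)^pv_1v_2^{1-p}\lesssim\sum_Xf^pv_2^{1-p}S_nv_1\lesssim\sum_Xf^pv_1v_2^{1-p}.
\]
Thus $\|S_n\|_{p,w^s}\lesssim1$. By \eqref{eq:convex}, $\|S_n\|_{p,w}\le\|S_n\|_{p,w^s}^{1/s}\|S_n\|_p^{1-1/s}$, and Lemma \ref{lem:basic}(i) gives (iii).

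We now prove (II). If $p>1$, then $w\equiv1$ satisfies (iii). Let $p\le1$. If $w\in\mathscr I_p$, then $S_nw\lesssim e^{-\varepsilon n}[V(n)]^{p-1}w$. Since $S_n$ is symmetric, Schur's test gives $\|S_n\|_2\lesssim e^{-\varepsilon n}[V(n)]^{p-1}$. Hence $\delta\ge\varepsilon+(1-p)h$, and so $p>p_X$.

Conversely, if $p_X<p\le1$, choose $\varepsilon\in(0,\delta-(1-p)h)$. Then $U:=\sum_ne^{\varepsilon n}[V(n)]^{1-p}S_n$ is bounded on $\ell^2$. The weight $w:=\sum_{j\ge0}(2\|U\|_2)^{-j}U^j\one_{\{o\}}$ satisfies $Uw\le2\|U\|_2w$, which implies that $w\in\mathscr I_p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thm:main}, $\|S_n\|_{p,w}$ decays exponentially. The first three claims follow, respectively, from Lemma \ref{lem:inc}, from \eqref{eq:power}, which holds for all $p>0$, and from the symmetry of $S_n$. Moreover, $G=\sum_nS_n$ is bounded on $L^p(w)$ and $Mf\lesssim G|f|$. By Minkowski's inequality, $\|\{G|f_j|\}_j\|_{\ell^q}\le G(\|\{f_j\}_j\|_{\ell^q})$ pointwise, which gives the last claim.
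\end{proof}

\subsection{Proof of Theorem \ref{thm:hyp}}

The decomposition below goes back to the proof of rapid decay for hyperbolic groups \cite{dH}. Weighted forms of it appear in \cite[Lemma 3.1]{YYZ} and \cite{Ra}.

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Conditions (G1) and (G2) hold with $V(r)=e^{hr}$ and $c=1$, since each point of a geodesic is within distance $1$ of $X$. By hyperbolicity, there exists $D>0$ such that, for every geodesic triangle, some point of $X$ is within distance $D$ of all three sides. Fix $o\in X$ and, for each $x\in X$, a geodesic $[o,x]$. Let
\[
\Sigma_j(z):=\{x\in B(z,j):d(z,[o,x])\le D\}\qquad(z\in X,\ j\in\mathbb Z_+).
\]
If $x\in\Sigma_j(z)$, then $z$ is within distance $D$ of the final part of $[o,x]$ of length $j+D$. Hence each $x$ belongs to $\lesssim j+1$ of the sets $\{\Sigma_j(z)\}_{z\in X}$.

Let $d(x,y)\le r$, and let $z$ be a point as above for the triangle with vertices $o,x,y$. Then $d(x,z)+d(z,y)\le r+2D$. With $N:=\lceil r+2D\rceil+1$, we therefore have
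\[
\one_{\{d(x,y)\le r\}}\le\sum_{j+m=N}\sum_{z\in X}\one_{\Sigma_j(z)}(x)\one_{\Sigma_m(z)}(y).
\]
For $f,g\ge0$, H\"older's inequality gives
\[
\sum_{\Sigma_j(z)}g\sum_{\Sigma_m(z)}f\le[w(B(z,j))]^{\frac1p}[\sigma(B(z,m))]^{\frac1{p'}}\|g\one_{\Sigma_j(z)}\|_{L^{p'}(\sigma)}\|f\one_{\Sigma_m(z)}\|_{L^p(w)} .
\]
Summing over $z$ by H\"older's inequality and the overlap bound, and then using duality, we obtain
\[
\|A_r\|_{p,w}\lesssim(r+1)^2e^{-hr}\max_{j+m=N}\sup_{z\in X}\,[w(B(z,j))]^{\frac1p}[\sigma(B(z,m))]^{\frac1{p'}} .
\]
For $w\equiv1$ and $p=2$, this yields $\|A_r\|_2\lesssim(r+1)^2e^{-hr/2}$. Hence (G3) holds and $p_X=\frac12$. For general $w$, it shows that \eqref{eq:twoball} implies (iii) of Theorem \ref{thm:main}. Conversely,
\[
A_{j+m}(\sigma\one_{B(z,m)})\gtrsim e^{-h(j+m)}\sigma(B(z,m))\quad\text{on }B(z,j),
\]
so (iii) of Theorem \ref{thm:main} implies \eqref{eq:twoball}.
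\end{proof}

\section{Weights on Trees and Their Products}\label{sec:examples}

Let $o$ be the root of $\T$, $|x|:=d(o,x)$, and $\T_N:=\{x:|x|=N\}$. Let $D_m(x)$ be the set of descendants of $x$ at distance $m$, and $x^{(j)}$ the ancestor of $x$ at distance $j$. Following \cite{YYZ}, put
\[
P_mf(x):=k^{-m}\sum_{y\in D_m(x)}|f(y)|,\qquad Q_jf(x):=k^{-j}|f(x^{(j)})|,
\]
with $Q_jf(x):=0$ if $j>|x|$. Let $A_r^\circ$ be the average over the sphere of radius $r$. By \cite[Lemmas 3.1 and 3.2]{YYZ}, for $p>1$,
\begin{equation}\label{eq:tree}
A_r^\circ f\lesssim\sum_{j+m=r}Q_jP_mf,\qquad\|Q_jP_m\|_{p,w}^p=\sup_{z\in\T}\frac{w(D_j(z))[\sigma(D_m(z))]^{p-1}}{k^{p(j+m)}} .
\end{equation}
With $u(x):=k^{|x|}$, this gives $\|A_r^\circ\|_{2,u}\lesssim1$ and $\|A_r^\circ\|_2\lesssim(r+1)k^{-r/2}$.

\subsection{Sharpness of Theorems \ref{thm:main} and \ref{thm:hyp}}

\begin{example}\label{ex:sum}
Let $X:=\T\times\T$ with the metric $d(x_1,y_1)+d(x_2,y_2)$. Then (G1) holds with $V(r)=(r+1)k^r$ and, for $r\in\mathbb Z_+$,
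\[
A_r\lesssim\frac1{(r+1)k^r}\sum_{i+j\le r}k^{i+j}A_i^\circ\otimes A_j^\circ .
\]
Hence (G3) holds and, for $w(x_1,x_2):=u(x_1)$, we have $\|A_r\|_{2,w}\lesssim(r+1)^{-1}$. These norms are square summable, so $M$ is bounded on $L^2(w)$. On the other hand, $w(\T_r\times\{o\})=k^{2r}$, and testing on $\one_{\{(o,o)\}}$ gives $\|A_r\|_{2,w}\gtrsim(r+1)^{-1}$. Thus, without (G2), assertion (i) of Theorem \ref{thm:main} does not imply (iii).
\end{example}

\begin{example}\label{ex:max}
Let $X:=\T\times\T$ with the metric $\max\{d(x_1,y_1),d(x_2,y_2)\}$. This is a graph of purely exponential growth $k^{2r}$. Its ball averages are tensor products of those of $\T$, so it is admissible. Let $p=2$ and $w(x_1,x_2):=u(x_1)/u(x_2)$.

On $\T$, testing on $\one_{\{o\}}$ and on $\one_{\T_r}$ gives $\|A_r\|_{2,u}\gtrsim1$ and $\|A_r\|_{2,1/u}\gtrsim1$, respectively. Hence $\|A_r\|_{2,w}\gtrsim1$ on $X$, and $M$ is unbounded on $L^2(w)$ by Theorem \ref{thm:main}. However, on $\T$ we have
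\[
u(B(z,j))\lesssim k^{2j}u(z),\qquad\frac1u(B(z,j))\lesssim\frac{k^j}{u(z)} .
\]
Thus $w(B(z,j))\,\sigma(B(z,m))\lesssim k^{3(j+m)}$ on $X$. Since $e^{2h}=k^4$, condition \eqref{eq:twoball} holds.
\end{example}

\subsection{Proof of Proposition \ref{prop:weak}}

\begin{proof}[Proof of Proposition \ref{prop:weak}]
Label the children of each vertex by $1,\dots,k$. Choose positive rationals $a_1,\dots,a_k$ with sum $1$, not all equal, and so close to $1/k$ that
\[
\gamma:=\frac1k\sum_{i=1}^k(ka_i)^{1-p}<k^p .
\]
Let $\{x_n\}_{n\ge0}$ be the random ray from $o$ that independently moves to child $i$ with probability $a_i$. Define
\[
\nu(x):=\mathbb P(x_{|x|}=x),\qquad g(x):=k^{|x|}\nu(x),\qquad w:=\nu g^{-p}.
\]

We first prove the weak type. Since $w(D_j(z))=\gamma^jw(z)$, the norm of $Q_j$ on $L^{p,\infty}(w)$ is $\gamma^{j/p}k^{-j}$, which is summable in $j$. By \eqref{eq:tree}, $Mf\lesssim\sum_jQ_jP^*f$, where $P^*f:=\sup_mP_mf$. As $L^{p,\infty}(w)$ is normable, it suffices to show that $w(\{P^*f>1\})\lesssim\|f\|_{L^p(w)}^p$. Since $P^*f=\sup_NP^*(f\one_{\T_N})$, we may assume that $f=g\varphi$, where $\varphi\ge0$ is supported in $\T_N$.

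For $n\le N$, let $\varphi_n:=\mathbb E[\varphi(x_N)\mid x_n]$. This is a martingale, $P^*f(x_n)=g(x_n)\varphi_n$, and $\|f\|_{L^p(w)}^p=\mathbb E\varphi_N^p$. Hence
\[
w(\{P^*f>1\})=\mathbb E\sum_{n\le N}[g(x_n)]^{-p}\one_{\{g(x_n)\varphi_n>1\}} .
\]
The process $\log g(x_n)$ is a random walk with bounded steps and mean step $\sum_ia_i\log(ka_i)>0$. Its expected number of visits to an interval of length $\log2$ is therefore bounded, uniformly in the interval and the starting point. For $l\in\mathbb Z$, let $\tau_l$ be the first $n\le N$ with $\varphi_n>2^l$, and let $\tau_l:=\infty$ if there is none. If $2^l<\varphi_n\le2^{l+1}$ and $g(x_n)\varphi_n>1$, then $n\ge\tau_l$ and $g(x_n)>2^{-l-1}$. The strong Markov property and Doob's inequality now give
\begin{align*}
w(\{P^*f>1\})&\le\sum_{l\in\mathbb Z}\mathbb E\sum_{n\ge\tau_l}[g(x_n)]^{-p}\one_{\{g(x_n)>2^{-l-1}\}}\\
&\lesssim\sum_{l\in\mathbb Z}2^{lp}\,\mathbb P(\tau_l<\infty)\lesssim\mathbb E\max_{n\le N}\varphi_n^p\lesssim\|f\|_{L^p(w)}^p .
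\end{align*}

We next disprove \eqref{eq:OR}. Let $r$ be such that each $ra_i$ is an integer. Let $E\subset\T_r$ consist of the vertices whose path from $o$ uses each label $i$ exactly $ra_i$ times, and let $F:=\{o\}$. Put $\xi:=-\sum_ia_i\log a_i>0$. Then $\nu=e^{-\xi r}$ on $E$ and, by Stirling's formula, $(r+1)^{-k}e^{\xi r}\lesssim|E|\le e^{\xi r}$. Since $w=k^{-pr}\nu^{1-p}$ on $E$, we have $w(E)\le k^{-pr}e^{p\xi r}$. As $w(o)=1$, \eqref{eq:OR} would imply that $(r+1)^{-k}e^{\xi r}\lesssim e^{\beta\xi r}$. For $\beta<1$, this is false when $r$ is large.
\end{proof}

\section{Applications}\label{sec:app}

In this section we prove Theorem \ref{thm:cont}. We first transfer Theorem \ref{thm:main} from a net to the ambient space, and then check that nets in symmetric spaces are admissible.

\subsection{Locally Regular Spaces}

Let $Y$ be locally regular and $X\subset Y$ a net. Superscripts indicate the space in which an object is taken. Choose a Borel partition $\{\Omega_x\}_{x\in X}$ of $Y$ with $B^Y(x,\frac13)\subset\Omega_x\subset B^Y(x,1)$. Then $\mu(\Omega_x)\sim1$. If $V(r+1)\sim V(r)$, counting these cells shows that $X$ satisfies (G1) if and only if $\mu(B^Y(y,r))\sim V(r)$ for any $y\in Y$ and $r\ge1$.

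Assume that this holds, and let $\mathcal Ef(x):=\int_{\Omega_x}|f|\,d\mu$. For any $y\in\Omega_x$,
\begin{equation}\label{eq:transfer}
A_r^Yf(y)\lesssim A_{r+2}^X\mathcal Ef(x)\quad(r\ge1),\qquad A_r^X\mathcal Ef(x)\lesssim A_{r+2}^Yf(y)\quad(r\ge0).
\end{equation}
For $w\in A_p^{\rm loc}$, let $W(x):=w(\Omega_x)$. Then $W(x)[\sigma(\Omega_x)]^{p-1}\sim1$. For $g\ge0$ on $X$, let $\mathcal Jg:=\sum_xg(x)[\sigma(\Omega_x)]^{-1}\sigma\one_{\Omega_x}$. H\"older's inequality and a direct computation give
\begin{equation}\label{eq:EJ}
\|\mathcal Ef\|_{L^p(W)}\lesssim\|f\|_{L^p(w)},\qquad\mathcal E\mathcal Jg=g,\qquad\|\mathcal Jg\|_{L^p(w)}\sim\|g\|_{L^p(W)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cont} when $Y$ has an admissible net $X$]
Assume (i). For a ball $B$ of radius at most $R$, local doubling gives $M^Yf\gtrsim\langle|f|\rangle_B$ on $B$, with a constant depending on $R$. Testing on $\min\{\sigma,N\}\one_B$ and letting $N\to\infty$, we find that $w\in A_p^{\rm loc}$. By \eqref{eq:transfer} and \eqref{eq:EJ} with $f=\mathcal Jg$, $M^X$ is bounded on $L^p(W)$. Theorem \ref{thm:main} then shows that $\|A_r^X\|_{p,W}$ decays exponentially. Using \eqref{eq:transfer} and \eqref{eq:EJ} again, we obtain (iii).

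H\"older's inequality shows that (iii) implies (ii).

Assume (ii). Taking $E$ and $F$ to be finite unions of cells and using \eqref{eq:transfer}, we find that $W\in\mathscr I_p$. By Theorem \ref{thm:main}, \eqref{eq:transfer}, and \eqref{eq:EJ}, the operator $\sup_{r\ge1}A_r^Y$ is bounded on $L^p(w)$.

For small radii we use Lerner's argument \cite{Le}. Since $w\in A_p^{\rm loc}$, the measures $w\,d\mu$ and $\sigma\,d\mu$ are locally doubling. Let $M_w$ and $M_\sigma$ be their uncentered maximal operators over balls of radius at most $1$. By the Vitali covering lemma and interpolation, they are bounded on $L^q(w)$ and $L^q(\sigma)$, respectively, for any $q>1$. For such a ball $B$ containing $y$,
\[
\langle|f|\rangle_B^{p-1}\lesssim\frac1{w(B)}\int_B[M_\sigma(f/\sigma)]^{p-1}\,d\mu\le M_w\big(w^{-1}[M_\sigma(f/\sigma)]^{p-1}\big)(y).
\]
Raise this to the power $p'$ and integrate against $w\,d\mu$. We obtain
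\[
\int_Y\Big(\sup_{r\le1}A_r^Yf\Big)^pw\,d\mu\lesssim\int_Y[M_\sigma(f/\sigma)]^p\sigma\,d\mu\lesssim\|f\|_{L^p(w)}^p ,
\]
and (i) follows.
\end{proof}

\subsection{Symmetric Spaces of Arbitrary Rank}\label{sub:sym}

Let $Y$ be a Riemannian symmetric space of noncompact type and of rank $\ell$. Since $Y$ is homogeneous, it is locally regular. We use three classical facts.
\begin{itemize}
\item[(F1)] There exists $h>0$ such that $\mu(B(y,r))\sim r^{(\ell-1)/2}e^{hr}$ for $r\ge1$; see \cite{St,Kn1}.
\item[(F2)] Any two points of $Y$ lie in an isometrically embedded copy of $\mathbb R^\ell$; see \cite[Chapter V]{He}.
\item[(F3)] The spherical function $\varphi_0$ about a base point $o$ is positive, tends to $0$ at infinity, and satisfies $A_r\varphi_0=\langle\varphi_0\rangle_{B(o,r)}\varphi_0$; see \cite{GV}.
\end{itemize}
The following lemma completes the proof of Theorem \ref{thm:cont}.

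\begin{lemma}
Every net $X$ in $Y$ is admissible.
\end{lemma}

\begin{proof}
By (F1), condition (G1) holds with $V(r):=(1+r)^{(\ell-1)/2}e^{hr}$.

To prove (G2), let $x,y\in X$ and $d(x,y)\le r+s$. We may assume that $r\le s$, so that
\[
\frac{V(r)V(s)}{V(r+s)}\sim(1+r)^{(\ell-1)/2}.
\]
Work in a flat given by (F2). Choose $z$ on the segment $[x,y]$ with $d(x,z)\le r$ and $d(z,y)\le s$. Consider the $(\ell-1)$-dimensional disc with center $z$ and radius $\sqrt r$ that is orthogonal to this segment. By Pythagoras' theorem, its points are within $r+\frac12$ of $x$ and within $s+\frac12$ of $y$. The disc contains $\gtrsim(1+r)^{(\ell-1)/2}$ points at mutual distance at least $3$. These are within distance $1$ of distinct points of $X$. Thus (G2) holds with $c=2$.

Finally, $A_r^Y$ has a symmetric kernel. By (F3) and Schur's test, $\|A_r^Y\|_2\le\langle\varphi_0\rangle_{B(o,r)}$, which tends to $0$ as $r\to\infty$. Applying \eqref{eq:transfer} and \eqref{eq:EJ} with $w\equiv1$ and $p=2$, we obtain (G3).
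\end{proof}

\end{document}
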